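\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\fm}{\mathfrak m}
\newcommand{\vep}{\varepsilon}
\newcommand{\on}{\operatorname}

\begin{document}
\title{A Campana--Peternell Theorem at One Singular Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an isolated singular point of a normal complex projective variety $X$. We prove that the Seshadri constant $\vep(T_X,p)$ of the tangent sheaf is nonnegative if and only if $X$ is a projective cone over a flag variety with vertex $p$. This solves the Campana--Peternell problem for varieties with an isolated singular point, in all dimensions, and the positivity is needed at that point only. No condition is imposed on the type of the singularity, on the other singularities of $X$, or on $K_X$.
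\end{abstract}
\maketitle

We work over $\mb C$, and varieties are irreducible and reduced. Let $\mc F$ be a coherent sheaf on a projective variety $X$. Extending Demailly's invariant for line bundles \cite{Dem92}, Fulger and Murayama \cite{FM21} attach to a point $p\in X$ the Seshadri constant
\begin{equation}\label{def}\tag{0.1}
\vep(\mc F,p)=\inf_{p\in C\subseteq X}\frac{\mu_{\min}(\nu^*\mc F)}{\on{mult}_p(C)} .
\end{equation}
Here $C$ is an irreducible curve with normalization $\nu$, and $\mu_{\min}$ is the least slope of a quotient bundle. We say that $\mc F$ is \emph{nef on $C$} if the vector bundle $\nu^*\mc F/\text{torsion}$ is nef, and that $\mc F$ is \emph{nef} if it is nef on every curve. Thus $\vep(\mc F,p)\geq 0$ means that $\mc F$ is nef on all curves through $p$.

For the tangent sheaf $T_X=\Omega_X^\vee$, one would like to know how much of $X$ is determined by the sign of this one number. Fulger and Murayama conjectured a pointwise form of Mori's theorem \cite{Mor79}: if $X$ is smooth and $\vep(T_X,p)>0$, then $X\simeq\mb P^n$. Chang \cite{Cha22} treated the toric case and began the study of $\vep(T_X,p)$ on singular toric varieties.

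We consider the weaker condition $\vep(T_X,p)\geq0$. Its global form is the subject of the conjecture of Campana and Peternell \cite{CP91}, according to which a Fano manifold with nef tangent bundle is a flag variety $G/P$. A proof is given in the recent preprint of Jiang and Li \cite{JL26}. At a smooth point there is no pointwise version, since every smooth projective toric variety satisfies $\vep(T_X,p)\geq 0$ on its dense torus.

Less is known on singular varieties. Sieder \cite{Sie17} showed that a normal projective variety with ample tangent sheaf is a projective space. Iwai, Matsumura and Zhong \cite{IMZ23} described the rationally connected fibrations of klt varieties with almost nef tangent sheaf, and Gachet \cite[Remark 2.7]{Gac20} observed that the tangent sheaf of a singular Kummer surface is not nef.

The basic singular examples with nef tangent sheaf are cones. For a flag variety $M$ of positive dimension and an ample line bundle $L$ on $M$, put
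\[
C(M,L)=\on{Proj}\Big(\bigoplus_{k\geq0}H^0(M,L^k)\Big)[t],\qquad \deg t=1 .
\]
The vertex is singular unless $(M,L)=(\mb P^{n-1},\mc O(1))$. Huckleberry and Oeljeklaus \cite{HO80} characterized these cones among almost homogeneous spaces, by the presence of an isolated point in the complement of the open orbit. We obtain both the cone and the group action from a numerical condition at one point.

\begin{theorem}\label{main}
Let $X$ be a normal projective variety and let $p$ be an isolated point of $\on{Sing}X$. The following are equivalent.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $\vep(T_X,p)\geq 0$.
\item There are rational curves through $p$ and, for some ample divisor $H$, the sheaf $T_X$ is nef on all those of least $H$-degree.
\item $X\simeq C(M,L)$ for a flag variety $M$ and an ample line bundle $L$, and $p$ is the vertex.
\item $T_X$ is nef.
\end{enumerate}
In this case $\on{Aut}(X)$ acts transitively on $X\setminus\{p\}$, and $\vep(T_X,x)=0$ for every $x\in X$.
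\end{theorem}

The variety is not assumed to be $\mb Q$-Gorenstein, Cohen--Macaulay or uniruled, and its singular locus away from $p$ is arbitrary. The proof does not use the Campana--Peternell conjecture for manifolds. If we add the main theorem of \cite{JL26} to cover the smooth case, we get a complete list.

\begin{corollary}\label{cp}
Let $X$ be a rationally connected normal projective variety with at most isolated singularities. Then $T_X$ is nef if and only if $X$ is a flag variety or a cone $C(M,L)$ over one.
\end{corollary}

The theorem fails if $p$ is not isolated in $\on{Sing}X$ (Example~\ref{product}). We do not settle the Campana--Peternell problem for such singularities; see Question~\ref{question}.

The proof has two parts. The first follows Mori's strategy \cite{Mor79} of studying the rational curves of least degree through $p$. The usual deformation theory does not apply to them, because they all meet the singular locus. In its place, we show that nefness of $T_X$ produces vector fields on the space of maps $\mb P^1\to X$. By a theorem of Seidenberg these force the components of the family to be smooth, and a finite \'etale cover of $X\setminus\{p\}$ becomes an $\mb A^1$-bundle over a projective manifold $M$.

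In the second part the singularity becomes an advantage. Every vector field defined near $p$ vanishes at $p$, and it induces a \emph{global} vector field on $M$. Nefness implies that these fields span $T_M$, so $M$ is homogeneous.

\section{Rational curves through a singular point}

This section supplies rational curves through $p$ (Proposition~\ref{exist}) and a way to deform them (Proposition~\ref{fields}). A vector field on a scheme is a derivation of its structure sheaf. It is \emph{tangent} to a closed subscheme if it preserves the ideal of that subscheme. Irreducible components always carry their reduced structure.

\begin{lemma}\label{seid}
Let $V$ be a scheme of finite type over $\mb C$.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item {\upshape(\cite{Sei67})} A vector field tangent to a closed subscheme of $V$ is tangent to each of its irreducible components. If $V$ is a variety, every vector field is tangent to each irreducible component of $\on{Sing}V$.
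\item {\upshape(\cite{Sei66})} A vector field on a variety lifts to the normalization.
\item Suppose that $V$ is a variety and that $r$ vector fields defined near $v\in V$ have linearly independent values in $T_vV$. Then $\dim V\geq r$. If equality holds, then $V$ is smooth at $v$.
\item Suppose that $V$ is a variety with an isolated singular point $p$, and let $\pi\colon Y\to V$ be the normalized blow-up of $p$. Then local vector fields on $V$ lift to $Y$, and the lifts are tangent to each component of $\pi^{-1}(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (3), we use induction on $\dim V$. The claim is clear if $v$ is a smooth point. Otherwise, by (1), the fields restrict to a component $V'$ of $\on{Sing}V$ through $v$. Their values remain independent in $T_vV'\subseteq T_vV$, so $\dim V>\dim V'\geq r$.

For (4), a local vector field preserves $\fm_p$ by (1). It therefore acts on the Rees algebra of $\fm_p$ and lifts to the blow-up, and then to $Y$ by (2). The lift preserves $\fm_p\mc O_Y$, and we apply (1) again.
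\end{proof}

\begin{notation}
For a nonconstant morphism $f$ from a smooth projective curve to $X$, we write
\[
\mc E_f=f^*T_X/\text{torsion}.
\]
This vector bundle agrees with $f^*T_X$ over $f^{-1}(X_{\rm reg})$. It is nef exactly when $T_X$ is nef on the image of $f$.
\end{notation}

\begin{proposition}\label{exist}
Let $p$ be an isolated singular point of a normal projective variety $X$. If $\vep(T_X,p)\geq0$, then there is a rational curve through $p$.
\end{proposition}

\begin{proof}
Let $\pi\colon Y\to X$ be the normalized blow-up of $p$, and let $E$ be a component of the divisor $\pi^{-1}(p)$. Consider the maximal rationally connected fibration $g\colon Y\dashrightarrow W$, with $W$ smooth and projective. On a suitable resolution $Y'\to Y$ it is a morphism whose general fibre is smooth and rationally connected \cite[IV.5]{Kol96}. The base $W$ is not uniruled \cite{GHS03}, so $K_W$ is pseudoeffective \cite{BDPP13}.

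We claim that $E$ dominates $W$. Suppose not, and let $W_1\subsetneq W$ be the closure of $g(E)$. Let $C\subset Y$ be a general complete intersection curve. Since $Y$ is normal, $C$ is smooth and lies in the open set where $Y$ is smooth and $g$ is defined. Moreover, $C$ meets $E$ at a point $y$ such that $W_1$ is smooth at $g(y)$. The image of $f=\pi|_C$ contains $p$, so $\mc E_f$ is nef. Lemma~\ref{seid}(4) gives a generically surjective homomorphism
\[
\alpha\colon\mc E_f\longrightarrow T_Y|_C\longrightarrow g^*T_W|_C .
\]
Choose a function $h$ near $g(y)$ which vanishes on $W_1$ and has nonzero differential at $g(y)$. Then $g^*h$ vanishes on $E$. The lifted vector fields are tangent to $E$, so the image of $\alpha$ at $y$ lies in the kernel of $dh$. Thus $\alpha$ is not surjective, and
\[
-K_W\cdot g_*C=\deg g^*T_W|_C>\deg\on{im}(\alpha)\geq0 .
\]
This is impossible, because $K_W$ is pseudoeffective and $C$ moves in a family covering $Y$. The claim follows.

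A general fibre of $Y'\to W$ therefore meets the preimage of $p$, and it is not contained in that preimage. Any two points of this fibre lie on a rational curve \cite[IV.3.9]{Kol96}. Join a point over $p$ to a point not over $p$, and take the image in $X$.
\end{proof}

Recall that the tangent space of the scheme $\on{Hom}(\mb P^1,X)$ at $f$ is $\on{Hom}(f^*\Omega_X,\mc O_{\mb P^1})$. The pairing of $T_X$ with $\Omega_X$ maps $H^0(\mc E_f)$ into this space. If the image of $f$ meets $X_{\rm reg}$, this map is injective, and we regard it as an inclusion.

\begin{proposition}\label{fields}
Let $X$ be a projective variety and let $f\colon\mb P^1\to X$ be a nonconstant morphism whose image meets $X_{\rm reg}$. Suppose that $\mc E_f$ is nef. Then every $s\in H^0(\mc E_f)$ is the value at $f$ of a vector field $\delta$ on a neighbourhood of $f$ in $\on{Hom}(\mb P^1,X)$ with the following property: for every $t\in\mb P^1$ and every component $Z$ of $\on{Sing}X$, the field $\delta$ is tangent to the subscheme $\{g\mid g(t)\in Z\}$.
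\end{proposition}

\begin{proof}
Let $\on{Spec}A$ be an affine neighbourhood of $f$, let $\fm\subset A$ be the ideal of $f$, and let $F\colon\mb P^1_A\to X$ be the universal map. Put $\mc F=F^*T_X$. This sheaf need not be flat over $A$.

The sheaf $\mc F/\fm\mc F=f^*T_X$ is the direct sum of a torsion sheaf and $\mc E_f$, so it is globally generated. Each $\fm^j\mc F/\fm^{j+1}\mc F$ is a quotient of $(\fm^j/\fm^{j+1})\otimes_{\mb C}f^*T_X$. It is thus a globally generated sheaf on $\mb P^1$, and its $H^1$ vanishes. It follows that
\[
H^1(\fm\mc F/\fm^{k}\mc F)=0\qquad\text{for all }k\geq1 .
\]
By the theorem on formal functions, the $\fm$-adic completion of the finite $A$-module $H^1(\fm\mc F)$ is zero. After shrinking $\on{Spec}A$, the module itself is zero. The maps
\[
H^0(\mc F)\longrightarrow H^0(f^*T_X)\longrightarrow H^0(\mc E_f)
\]
are then surjective, and we lift $s$ to $\tilde s\in H^0(\mc F)$.

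Pairing with $\tilde s$ gives a homomorphism $F^*\Omega_X\to\mc O_{\mb P^1_A}$, that is, a first order deformation of $F$. By the universal property of $\on{Hom}(\mb P^1,X)$, it corresponds to a derivation $\delta$ of $A$ whose value at $f$ is $s$.

Let $e_t\colon\on{Spec}A\to X$ be evaluation at $t$. Locally on $\{t\}\times\on{Spec}A$ we can write $\tilde s=\sum a_i\,e_t^*\xi_i$, with functions $a_i$ and local vector fields $\xi_i$ on $X$. For a local function $h$ on $X$ we then have
\[
\delta(e_t^*h)=\sum a_i\,e_t^*(\xi_ih).
\]
The $\xi_i$ preserve the ideal of $Z$ by Lemma~\ref{seid}(1). Hence $\delta$ preserves the ideal of $e_t^{-1}(Z)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

The main implication is $(2)\Rightarrow(3)$. Up to and including Proposition~\ref{cone}, we assume (2). Put $n=\dim X$. Then $n\geq2$, since $X$ is normal and singular. Let $d$ be the least $H$-degree of a rational curve through $p$.

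Consider a stable map to $X$ of genus zero and degree $d$, with one marked point that is sent to $p$. Some nonconstant component has image through $p$. By the choice of $d$, this component is birational onto its image and is the only nonconstant one. As there is a single marking, stability excludes contracted components. So the domain is $\mb P^1$, and the stable map has no nontrivial automorphisms.

These stable maps therefore have a projective fine moduli scheme $\mc M$ \cite[Theorem 1]{FP97}. It carries a $\mb P^1$-bundle and an evaluation map,
\[
\mc M\xleftarrow{\ q\ }\mc U\xrightarrow{\ e\ }X ,
\]
and the marking is a section $\sigma\subset\mc U$ with $e(\sigma)=\{p\}$. The scheme
\[
\mc V=\{f\in\on{Hom}(\mb P^1,X)\mid \deg f^*H=d,\ f(\infty)=p\}
\]
is a principal bundle over $\mc M$ under the two-dimensional group $\on{Aut}(\mb P^1,\infty)$. By (2), the bundle $\mc E_f$ is globally generated for all $f\in\mc V$. Since $p$ is isolated in $\on{Sing}X$, the image of $f$ meets $X_{\rm reg}$. Hence $\mc E_f$ has rank $n$, and Proposition~\ref{fields} applies to $f$.

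We begin with the standard rigidity argument for ruled surfaces; compare \cite{Mor79,Keb02}.

\begin{lemma}\label{rigid}
The map $e$ has finite fibres on $\mc U\setminus\sigma$. In particular $\dim\mc M\leq n-1$.
\end{lemma}

\begin{proof}
Otherwise $e$ contracts a complete irreducible curve $T\not\subseteq\sigma$. This curve is not a fibre of $q$. Pulling $\mc U$ back to the normalization of $T$, we get a ruled surface $S$ with two distinct sections $\sigma_1,\sigma_2$ that are contracted in $X$.

Only finitely many points of $\mc M$ have a given image curve, so the image of $S$ in $X$ is a surface. The pullback of $H$ to $S$ thus has positive square, and it is orthogonal to $\sigma_1$ and $\sigma_2$. By the Hodge index theorem $\sigma_i^2<0$, whence $(\sigma_1-\sigma_2)^2<0$. But $\sigma_1-\sigma_2$ is numerically a multiple of a fibre, and so has square zero.
\end{proof}

\begin{lemma}\label{avoid}
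Every $f\in\mc V$ maps $\mb A^1=\mb P^1\setminus\{\infty\}$ into $X_{\rm reg}$.
\end{lemma}

\begin{proof}
Suppose that $f(t_0)\in Z$ for some $t_0\in\mb A^1$ and some component $Z$ of $\on{Sing}X$. We allow $Z=\{p\}$. Let $V'$ be a component through $f$ of $\{g\in\mc V\mid g(t_0)\in Z\}$. Both $\{p\}$ and $Z$ are components of $\on{Sing}X$. By Lemma~\ref{seid}(1), the vector fields of Proposition~\ref{fields} are therefore tangent to $V'$.

Choose $t_1$ with $f(t_1)\in X_{\rm reg}$. Since $\mc E_f$ is globally generated, evaluation at $t_1$ sends the values of finitely many of these fields to a spanning set of $T_{f(t_1)}X$. The same then holds at all nearby points of $V'$, including smooth ones. Hence evaluation at $t_1$ is dominant on $V'$, and the image of $V'$ in $\mc M$ has dimension at least $n-1$.

As $g$ runs through $V'$, the point $t_0$ of its domain therefore sweeps out a constructible subset of $\mc U\setminus\sigma$ of dimension at least $n-1$. This subset is mapped into $Z$. Lemma~\ref{rigid} gives $\dim Z\geq n-1$, which contradicts the normality of $X$.
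\end{proof}

Fix an irreducible component $M$ of $\mc M$. Let $V\subseteq\mc V$ and $U\subseteq\mc U$ be its preimages, so that $V$ is a component of $\mc V$. We keep the names $q$, $e$ and $\sigma$ for the restrictions over $M$.

\begin{proposition}\label{etale}
\begin{enumerate}[label={\upshape(\arabic*)}]
\item The variety $M$ is smooth of dimension $n-1$.
\item For every $f\in V$ we have $H^0(\mc E_f)\subseteq T_fV$, and this subspace maps onto $T_{[f]}M$.
\item $\on{Sing}X=\{p\}$, and $e\colon U\setminus\sigma\to X\setminus\{p\}$ is finite and \'etale.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f\in V$. By Proposition~\ref{fields} and Lemma~\ref{seid}(1), every element of $H^0(\mc E_f)$ is the value of a local vector field on $V$. Rescaling the coordinate $z$ of $\mb A^1$ gives one more vector field on $V$, with value $\theta=df(z\partial_z)\neq0$ at $f$. We claim that
\[
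\dim\big(H^0(\mc E_f)+\mb C\theta\big)\geq n+1 .
\]
If $\deg\mc E_f>0$, then already $h^0(\mc E_f)\geq n+1$. Otherwise $\mc E_f$ is trivial. As $f(0)$ is a smooth point by Lemma~\ref{avoid}, a nonzero section of $\mc E_f$ then has nonzero value in $T_{f(0)}X$. Since $\theta$ vanishes at $0$, it does not lie in $H^0(\mc E_f)$. This proves the claim.

By Lemma~\ref{rigid}, $\dim V=\dim M+2\leq n+1$. Lemma~\ref{seid}(3) now shows that $V$ is smooth of dimension $n+1$ at $f$, with $T_fV=H^0(\mc E_f)+\mb C\theta$. The map $V\to M$ is a principal bundle and $\theta$ is tangent to its fibre, so (1) and (2) follow.

The map $e\colon U\to X$ is generically finite between projective varieties of dimension $n$, so it is surjective. By Lemma~\ref{avoid}, $\on{Sing}X=\{p\}$ and $e^{-1}(p)=\sigma$ as sets. Thus $U\setminus\sigma\to X\setminus\{p\}$ is proper with finite fibres. The composite
\[
\mb A^1\times V\longrightarrow U\setminus\sigma\longrightarrow X\setminus\{p\},\qquad (t,f)\longmapsto f(t),
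\]
has surjective differential everywhere, by (2) and the global generation of $\mc E_f$. Hence the second map is a submersion between manifolds of dimension $n$, and it is \'etale.
\end{proof}

Identify $\sigma$ with $M$, and let $L=\mc O_U(-\sigma)|_\sigma$ be its conormal bundle. We have
\begin{equation}\label{pull}\tag{2.1}
e^*\mc O_X(H)\simeq\big(\mc O_U(\sigma)\otimes q^*L\big)^{\otimes d},
\end{equation}
because both sides have degree $d$ on the fibres of $q$ and are trivial on $\sigma$.

\begin{proposition}\label{flag}
The line bundle $L$ is ample and $M$ is a flag variety.
\end{proposition}

\begin{proof}
Put $h=\sigma+q^*c_1(L)$, so that $h|_\sigma=0$. For a subvariety $M'\subseteq M$ of dimension $k$,
\[
L^k\cdot M'=h\cdot(q^*L)^k\cdot q^{-1}(M')=h^{k+1}\cdot q^{-1}(M')>0 .
\]
The inequality follows from \eqref{pull} and Lemma~\ref{rigid}. So $L$ is ample by the Nakai--Moishezon criterion.

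Let $T_U(-\log\sigma)$ be the bundle of vector fields on $U$ tangent to $\sigma$. Fix $f\in V$, and use it to identify the fibre $F=q^{-1}([f])$ with $\mb P^1$. The natural map $\Phi\colon\mb P^1\times V\to U$ sends $\{\infty\}\times V$ into $\sigma$. Hence each $v\in T_fV$ gives a section $d\Phi(0,v)$ of $T_U(-\log\sigma)|_F$. Over $\mb A^1$, the isomorphism $de\colon T_U|_F\simeq f^*T_X$ takes this section to $v$.

Now $\mc E_f$ is generated by $H^0(\mc E_f)\subseteq T_fV$. Therefore $(de)^{-1}$ extends across $\infty$, and we obtain homomorphisms
\begin{equation}\label{incl}\tag{2.2}
\mc E_f\longrightarrow T_U(-\log\sigma)|_F\xrightarrow{\ dq\ }T_{[f]}M\otimes\mc O_F .
\end{equation}
Their composite is surjective by Proposition~\ref{etale}(2).

Let $\xi$ be a vector field on an affine neighbourhood $X_0$ of $p$. By Proposition~\ref{etale}(3), it lifts to a vector field $\tilde\xi$ on $e^{-1}(X_0)\setminus\sigma$. On each fibre $F$, the restriction of $\tilde\xi$ is the image of the local section $f^*\xi$ of $\mc E_f$ under the first map of \eqref{incl}. It is thus regular at $\infty$ as a section of $T_U(-\log\sigma)|_F$. A pole of $\tilde\xi$ along $\sigma$ would be visible on a general fibre. Hence $\tilde\xi$ is a regular section of $T_U(-\log\sigma)$ on $e^{-1}(X_0)$, which is a neighbourhood of all of $\sigma$. It restricts to a global vector field $\xi_M$ on $\sigma=M$.

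The sections $f^*\xi$ generate $\mc E_f$ at $\infty$. By the surjectivity in \eqref{incl}, the fields $\xi_M$ span $T_{[f]}M$ for every $[f]\in M$.

Finally, $\tilde\xi$ preserves the powers of the ideal $\mc I$ of $\sigma$, so it acts on $L^k=\mc I^k/\mc I^{k+1}$. This defines a derivation of degree zero of the finitely generated ring $R=\bigoplus_kH^0(M,L^k)$, which induces $\xi_M$ on $M=\on{Proj}R$. The derivations of degree zero form the Lie algebra of the linear algebraic group of graded automorphisms of $R$. All orbits in $M$ of the identity component $G$ of this group are therefore open. So $G$ is transitive on the projective variety $M$, and $M$ is a flag variety.
\end{proof}

We recall the geometry of $C(M,L)$ for a flag variety $M$. There is a birational morphism $c\colon\mb P_M(\mc O\oplus L)\to C(M,L)$ which contracts the section $\sigma$ with conormal bundle $L$ to the vertex $p'$ and is an isomorphism elsewhere. The complement of $\sigma$ is the total space of $L$. An ample line bundle on a flag variety is globally generated, so $\fm_{p'}$ generates the ideal $\mc O(-\sigma)$. This ideal is $c$-ample, and hence $c$ is the normalized blow-up of $p'$.

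\begin{proposition}\label{cone}
There is an isomorphism $C(M,L)\simeq X$ taking the vertex to $p$.
\end{proposition}

\begin{proof}
The bundle $U$ is the projectivization of the middle term of
\[
0\longrightarrow\mc O_M\longrightarrow q_*\mc O_U(\sigma)\longrightarrow L^{-1}\longrightarrow0 .
\]
Since $M$ is Fano, $H^1(M,L)=0$ by Kodaira vanishing, and the sequence splits. Thus $U$ is the normalized blow-up of the vertex $p'$ of $X'=C(M,L)$. The map $e$ contracts $\sigma$, so it factors through a finite morphism $\varphi\colon X'\to X$ with $\varphi^{-1}(p)=\{p'\}$.

The variety $X'\setminus\{p'\}$ is the total space of $L$, and it is simply connected because $M$ is. By Proposition~\ref{etale}(3), it is the universal cover of $X\setminus\{p\}$. It remains to show that every deck transformation $\gamma$ is trivial, for then $\varphi$ is finite and birational onto a normal variety.

As $X'$ is the normalization of $X$ in the function field of the cover, $\gamma$ extends to $X'$. It fixes $p'$, so it lifts to an automorphism of $U$ with $\gamma(\sigma)=\sigma$ and $e\circ\gamma=e$. By \eqref{pull}, $\gamma$ preserves $q^*L^d$. The curves of degree zero for this bundle are exactly the fibres of $q$, so $\gamma$ permutes the fibres.

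The restriction of $\gamma$ to a fibre is then an isomorphism of pointed stable maps. Distinct points of $M$ correspond to non-isomorphic stable maps, and these have no nontrivial automorphisms. Hence $\gamma$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication $(4)\Rightarrow(1)$ is clear, $(1)\Rightarrow(2)$ follows from Proposition~\ref{exist}, and $(2)\Rightarrow(3)$ is Proposition~\ref{cone}.

Assume (3), and let $c\colon U=\mb P_M(\mc O\oplus L)\to X$ be as above. Write $M=G/P$ with $G$ semisimple and simply connected, so that $G$ acts on $L$. The groups $G$, $\mb C^*$ (scaling the fibres of $L$) and $H^0(M,L)$ (translating them) act on $U$ and preserve $\sigma$. They therefore act on $X$.

The group $G$ and the translations together are transitive on $U\setminus\sigma=X\setminus\{p\}$. Along $\sigma$, the vector fields of $G\times\mb C^*$ generate $T_U(-\log\sigma)$. So this bundle is generated by global vector fields that come from $X$.

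Since $p$ is singular, Lemma~\ref{seid}(4) gives a homomorphism $c^*T_X\to T_U(-\log\sigma)$. It is an isomorphism off $\sigma$, and we have just seen that it is surjective. The normalization $f$ of any curve in $X$ lifts to a map $\tilde f$ to $U$, and consequently
\[
\mc E_f\simeq\tilde f^*T_U(-\log\sigma).
\]
This bundle is globally generated, which proves (4).

On a ruling of the cone, $\mc E_f$ has the nonzero trivial quotient $\tilde f^*q^*T_M$. Every point $x\in X$ lies on a ruling, so $\vep(T_X,x)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cp}]
If $X$ is singular, apply Theorem~\ref{main}. If $X$ is smooth and $T_X$ is nef, then $H^1(\mb P^1,f^*T_X)=0$ for every $f\colon\mb P^1\to X$. By \cite[Theorem 37.1]{JL26}, a rationally connected projective manifold with this property is a flag variety. Conversely, flag varieties have globally generated tangent bundle, and the only smooth cone is $\mb P^n$.
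\end{proof}

\section{Some consequences for Seshadri constants}

Theorem~\ref{main} determines the sign of the Seshadri constant at every isolated singular point. Its condition (2) also bounds the negative values away from zero.

\begin{corollary}\label{gap}
Let $p$ be an isolated singular point of a normal projective variety $X\subseteq\mb P^N$, and suppose that $X$ is not isomorphic to a cone $C(M,L)$ over a flag variety. Then $\vep(T_X,p)<0$. If $p$ lies on a rational curve of degree $d$ in $X$, then $\vep(T_X,p)\leq-1/d$.
\end{corollary}

\begin{proof}
The first assertion is Theorem~\ref{main}. For the second, condition (2) fails, so there is a rational curve $C\ni p$ of degree at most $d$ on which $T_X$ is not nef. Vector bundles on $\mb P^1$ split, so $\mu_{\min}(\nu^*T_X)\leq-1$, while $\on{mult}_p(C)\leq d$.
\end{proof}

For example, $\vep(T_X,p)<0$ whenever $X$ has a second singular point or is not rational. Among singular normal projective surfaces, only the cones over rational normal curves have nef tangent sheaf.

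\begin{corollary}\label{toric}
Let $p$ be an isolated singular point of a normal projective toric variety $X$. Then $\vep(T_X,p)\geq0$ if and only if $X$ is a cone with vertex $p$ over a product of projective spaces.
\end{corollary}

\begin{proof}
If $X\simeq C(M,L)$ is toric, then so are the normalized blow-up of $p$ and its exceptional divisor $M$. A projective toric manifold with nef tangent bundle is a product of projective spaces \cite{FS09}. Both implications now follow from Theorem~\ref{main}.
\end{proof}

\begin{remark}
On a singular variety, the sheaf $\mc O_X(D)$ of a $\mb Q$-Cartier Weil divisor can have a smaller Seshadri constant than the $\mb Q$-divisor $D$. If $D$ and $C$ are rulings of the quadric cone $X=\mb P(1,1,2)$, then $D\cdot C=1/2$, but $\mc O_X(D)|_C$ is trivial modulo torsion.

This matters when comparing with \cite{Cha22}. The fan of this cone satisfies the condition $(\dagger)$ of that paper, yet $\vep(T_X,x)=0$ everywhere by Theorem~\ref{main}. So on singular toric varieties, $(\dagger)$ does not imply positivity of the constant \eqref{def}.
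\end{remark}

\begin{example}\label{product}
Let $X_1$ and $X_2$ be singular cones over flag varieties, with vertices $p_1$ and $p_2$. The tangent sheaf of $X=X_1\times X_2$ is $\on{pr}_1^*T_{X_1}\oplus\on{pr}_2^*T_{X_2}$, which is nef. Every local vector field vanishes at $p=(p_1,p_2)$, but $X$ has Picard number two and is not a cone. Thus in Theorem~\ref{main} it is not enough to assume that all vector fields vanish at $p$.
\end{example}

In this example the smooth locus is still homogeneous. This suggests a form of the Campana--Peternell problem for arbitrary singularities.

\begin{question}\label{question}
Let $X$ be a rationally connected normal projective variety with nef tangent sheaf. Does $\on{Aut}(X)$ act transitively on $X_{\rm reg}$?
\end{question}

Theorem~\ref{main} answers this affirmatively when $\on{Sing}X$ has a zero-dimensional component. Proposition~\ref{fields} holds for arbitrary singularities. What our argument does not handle is the degeneration of rational curves into the singular locus.

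\end{document}
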